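\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\w}[1]{\langle {#1} \rangle}
\newcommand{\pf}{\noindent {\bf Proof. \hspace{2mm}}}
\newcommand{\ef}{\hfill $\Box$ \vskip 3mm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\f}{\frac}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\vA}{{\mathcal A}}
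\newcommand{\vD}{{\mathcal D}}
\newcommand{\vE}{{\mathcal E}}
\newcommand{\vF}{{\mathcal F}}
\newcommand{\vG}{{\mathcal G}}
\newcommand{\vJ}{{\mathcal J}}
\newcommand{\vN}{{\mathcal N}}
\newcommand{\vT}{{\mathcal T}}
\newcommand{\vV}{{\mathcal V}}
\newcommand{\vX}{{\mathcal X}}
\newcommand{\ga}{{\mathfrak a}}

\begin{document}

\title[Eigenvalues of the Kramers-Fokker-Planck operator]{On the non-real eigenvalues of the Kramers-Fokker-Planck operator \\ with compactly supported potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In any dimension, every non-zero compactly supported potential gives the Kramers-Fokker-Planck operator infinitely many non-real eigenvalues, for all coupling constants outside a set of capacity zero. In dimension one we prove a Weyl law. For almost every potential supported in an interval of length $L$ and almost every coupling constant, the number of eigenvalues of modulus at most $r$, outside any small sector around the essential spectrum, is asymptotic to $\pi^{-2}Lr^{3/2}\log r$. These eigenvalues gather along the two rays $\arg z=\pm\pi/3$.
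\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle with inertia, moving in a potential $V$, is described by the equation which Kramers \cite{kr} introduced in his theory of reaction rates. In physics it is commonly analysed through the eigenvalues of its generator (\cite{risc}), whose real parts are relaxation rates and whose imaginary parts are frequencies. In normalised form the equation reads $\p_tu+Pu=0$, where $P$ is the Kramers-Fokker-Planck (KFP) operator
\be
P=P_V=v\cdot\na_x-\na V(x)\cdot\na_v+H,\qquad H=-\Delta_v+\f{|v|^2}4-\f n2,
\ee
acting in $L^2(\bR^n_x\times\bR^n_v)$ with its maximal domain. The potential is real and of class $C^1$.

For confining potentials, the spectrum near the imaginary axis and the return to equilibrium are studied in \cite{hln,hrn}, and estimates on the number of eigenvalues are obtained in \cite{abl}. For decreasing potentials the essential spectrum is $\bR_+=[0,+\infty[$, and the large time behavior of solutions is governed by the threshold zero. This threshold is analysed by Wang \cite{w1} for $n=3$, by Novak and Wang \cite{nw} for $n=1$, and by Pan, Wang and Zhu \cite{pwz} for $n\ge4$. A limiting absorption principle is proved in \cite{w2} and resonances are defined in \cite{w3}. For dilation-analytic potentials and large friction, the eigenvalues and resonances near a given threshold are described in \cite{w4}.

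These works leave open the size of the discrete spectrum. A key step in \cite{nw,w1} is to show that the eigenvalues do not accumulate at zero, and the resulting asymptotics resemble those of Schr\"odinger operators. The analogy suggests that a compactly supported potential should create few eigenvalues. Indeed, the associated Witten Laplacian has no discrete spectrum, and a one dimensional Schr\"odinger operator with a compactly supported potential has finitely many eigenvalues even if the potential is complex (see \cite{fls}). To our knowledge, no compactly supported potential was known to give $P$ infinitely many eigenvalues, and no asymptotic formula for the number of large eigenvalues was known for a non-quadratic potential on $\bR^n$.
\\

We show that the analogy fails at high energy, and we determine the distribution of the eigenvalues in dimension one. For $\alpha>0$ let
\[
\vN_V(r,\alpha)=\#\{z\in\sigma(P_V);\ 0<|z|\le r,\ |\arg z|\ge\alpha\},
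\]
where eigenvalues are counted with algebraic multiplicity and $\arg z\in\,]-\pi,\pi]$. Let $\vX$ be the Banach space of real $C^1$ functions on $\bR$ supported in $[0,L]$. We call a Gaussian measure $\bP$ on $\vX$, centred or not, \emph{admissible} if its Cameron-Martin space contains all real Gevrey functions, of any order, with compact support in $]0,L[$. An example is the law of
\be\label{example}
V_0(x)+e^{-\f1{x(L-x)}}\sum_{k\ge0}a_k\Big(\gamma_k\cos\f{2\pi kx}L+\gamma_k'\sin\f{2\pi kx}L\Big),\qquad 0<x<L.
\ee
Here $V_0\in\vX$ is arbitrary, the $\gamma_k,\gamma_k'$ are independent standard Gaussian variables, and $a_k=(1+k)^{-s}$ with $s>2$, or $a_k=e^{-\log^2(1+k)}$. The second choice gives a $C^\infty$ perturbation of $V_0$.

Our first theorem is a Weyl law.

\begin{theorem}\label{th1}
Let $n=1$.

{\rm (a)} For every $V\in\vX$ and $\alpha>0$ one has $\vN_V(r,\alpha)=O(r^{3/2}\log r)$. If $\alpha>\pi/3$, then $\vN_V(r,\alpha)$ is bounded.

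{\rm (b)} Let $\bP$ be admissible. For $\bP$-almost every $V$ there is a set $\vE\subset\bR$ of Hausdorff dimension zero such that, for all $g\in\bR\setminus\vE$ and all $\alpha\in\,]0,\pi/3[$,
\be\label{weyl}
\vN_{gV}(r,\alpha)=\Big(\f L{\pi^2}+o(1)\Big)\,r^{3/2}\log r,\qquad r\to+\infty.
\ee
\end{theorem}

The constant in (\ref{weyl}) does not depend on $\alpha$, so all but a vanishing proportion of these eigenvalues have argument close to $\pm\pi/3$. It does not depend on the size or the smoothness of the potential either. In particular (\ref{weyl}) holds for some arbitrarily small potentials in $C_0^\infty$, although the free operator has no eigenvalue.

Our second theorem applies to every potential and every dimension.

\begin{theorem}\label{th2}
Let $n\ge1$ and let $V\in C^1(\bR^n;\bR)$ be compactly supported and not identically zero. There is a set $\vE\subset\bR$ of logarithmic capacity zero such that, for all $g\in\bR\setminus\vE$, the operator $P_{gV}$ has a sequence of eigenvalues $z_j$ with
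\[
|z_j|\to+\infty,\qquad \arg z_j\to\f\pi3.
\]
\end{theorem}

In both theorems $\vE$ contains $0$, and we do not know whether it can be reduced to $\{0\}$. We make no claim about eigenvalues whose argument tends to zero.
\\

Let us explain where (\ref{weyl}) comes from. Write $P=P_0+W$ with $W=-\na V\cdot\na_v$, and $R_0(z)=(P_0-z)^{-1}$. At a large frequency $\xi$ in $x$, $P_0$ is close to the complex Airy operator $-\p_v^2+i\xi v$. For $|\arg z|<\pi/3$, the Green function of the latter at $v=0$ has size $\exp(\f43\Re z^{3/2}/|\xi|)$. A typical potential turns this growth into growth of the perturbation determinant, at all frequencies between $|z|^{3/4}$ and $|z|^{3/2}$. The logarithm of the modulus of the determinant is therefore about
\[
\f L{2\pi}\int_{|z|^{3/4}<|\xi|<|z|^{3/2}}\f{4\Re z^{3/2}}{3|\xi|}\,d\xi=\f L\pi\,\Re z^{3/2}\,\log|z|
\]
in that sector, and is of smaller order outside it. The Laplacian of this function gives (\ref{weyl}).

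For the upper bound on the determinant we use exterior complex scaling and a weight $e^{bxv}$, which suppresses the frequencies below $|z|^{3/4}$. The difficulty in the lower bound is that $R_0(z)$ is exponentially large, so that polynomially small errors cannot be neglected. We show that a suitable average of second order effects of rapidly oscillating potentials equals a rank one interaction at a point $(x,0)$ of phase space, up to an error $O(e^{-c|z|^4})$. This reduces the problem to the minors of an explicit Toeplitz matrix.

Several ideas are borrowed from other settings. Weyl laws under random perturbations are deduced from matching bounds on determinants by Hager and Sj\"ostrand \cite{hs} and, for resonances, by Sj\"ostrand \cite{sj}. Potential theory in the coupling constant is applied to Schr\"odinger resonances by Christiansen \cite{ch} and by Dinh and Vu \cite{dv}. Complex scaling goes back to \cite{ac} and is developed for the KFP operator in \cite{w3}.

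Section 2 collects estimates for the free operator. In Section 3 we study a scalar kernel attached to the one dimensional free resolvent. Sections 4 and 5 contain the upper and the lower bound. Theorem \ref{th1} is proved in Section 6. Theorem \ref{th2} is proved in Section 7, which depends only on Section 2.
\\

{\bf\noindent Notation.} $s_1(A)\ge s_2(A)\ge\cdots$ are the singular values of an operator $A$, and $\|A\|_p$ is its norm in the Schatten class $S_p$. We fix a compact cube $I\subset\bR^n_x$ containing the support of the potential; in Sections 3--6, $n=1$ and $I=[0,L]$. The letter $F$ denotes a bounded $\bC^n$-valued function supported in $I$, and $W_F=-F(x)\cdot\na_v$. The parameter $r$ is large, and the constants $c,C>0$ do not depend on it. We set
\[
T=r^{3/2}\log r,\qquad \zeta_0=e^{i\pi/6},\qquad
h_*(\zeta)=\begin{cases}\f L\pi\Re\zeta^{3/2},&|\arg\zeta|\le\pi/3,\\ 0,&\text{otherwise}.\end{cases}
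\]

\section{Preliminaries}

The Fourier transform in $x$ turns $P_0$ into the family $\hat P_0(\xi)=H+iv\cdot\xi$. We recall three known facts. First (\cite[Appendix A]{w1}), $\hat P_0(\xi)$ has the eigenvalues $|\alpha|+|\xi|^2$, $\alpha\in\bN^n$, with eigenfunctions $\psi_\alpha(v+2i\xi)$, where the $\psi_\alpha$ are the normalised Hermite functions. Its semigroup is the sum of the corresponding eigenfunction expansion, and the rank one projections $\Pi_\alpha^\xi$ satisfy
\be\label{proj}
\sum_\alpha e^{-t|\alpha|}\|\Pi^\xi_\alpha\|\le(1-e^{-t})^{-n}e^{2|\xi|^2\coth(t/2)}.
\ee
Second (\cite[Lemma 2.1]{wz}), Mehler's formula gives
\be\label{mehler}
e^{-t\hat P_0(\xi)}=e^{-|\xi|^2(t-2\tau)}\,e^{-i\tau\xi\cdot v}e^{-tH}e^{-i\tau\xi\cdot v},\qquad\tau=\tanh\f t2,
\ee
where the kernel of $e^{-tH}$ is $(2\pi(1-e^{-2t}))^{-n/2}\exp(-\f\tau8|v+v'|^2-\f1{8\tau}|v-v'|^2)$. Note that $t-2\tau\ge c\min(t,t^3)$. Third (\cite{n2}, see also \cite[Theorem 2.1]{w3}),
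\be\label{maximal}
\|(H+r)u\|+\|v\cdot\xi\,u\|\le C\|(\hat P_0(\xi)+r)u\|,\qquad r\ge n/2,\ \xi\in\bR^n.
\ee

Let $\Pi_\Lambda$ be the spectral projection onto $\{H\le\Lambda,\ |D_x|\le\Lambda\}$.

\begin{lemma}\label{free}
Let $0<t\le1$. The following estimates hold for $P_0$ and for $P_0^*$.

{\rm (a)} $\|e^{c(tH+t^3|D_x|^2)}e^{-tP_0}\|\le1$.

{\rm (b)} $s_j(\one_I(H+1)^{1/2}e^{-tP_0})\le Ct^{-1/2}\exp(-ct^3j^{1/(2n)})$.

{\rm (c)} $\|R_0(z)\|\le Ce^{3|z|}$ if $\dist(z,\bR_+)\ge1$.

{\rm (d)} If $n=1$ and $J,J'\subset\bR_x$ are intervals, then
\[
\|\one_J\p_ve^{-tP_0}\one_{J'}\|\le Ct^{-1/2}e^{-\dist(J,J')/\sqrt t}.
\]
\end{lemma}
\pf The reflection $v\to-v$ exchanges $P_0$ and $P_0^*$, so we consider $P_0$.

(a) For $f$ a combination of eigenfunctions, $u(t)=e^{\ep tH}e^{-t\hat P_0(\xi)}f$ solves $\dot u=-B(t)u$ with
\[
B(t)=(1-\ep)H+i\cosh(\ep t)\,\xi\cdot v+2\sinh(\ep t)\,\xi\cdot D_v.
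\]
Completing the square gives $\Re B(t)\ge-C\ep^2t^2|\xi|^2$, so $\|u(t)\|\le e^{C\ep^2t^3|\xi|^2}\|f\|$. Use this on one half of the time interval and (\ref{mehler}) on the other half, and take $\ep$ small.

(b) By (a), $\|(H+1)^{1/2}e^{-tP_0}\|\le Ct^{-1/2}$, and inserting $1-\Pi_\Lambda$, $\Lambda\ge1$, gains a factor $e^{-ct^3\Lambda}$. Expanding $e^{ix\cdot\xi}$ to order $C\Lambda$, we see that $\one_I\Pi_\Lambda$ is within $e^{-\Lambda}$ of an operator of rank $O(\Lambda^{2n})$.

(c) By analytic continuation from $\Re z<0$,
\[
(\hat P_0(\xi)-z)^{-1}=\int_0^3e^{tz}e^{-t\hat P_0(\xi)}dt+\sum_\alpha\f{e^{3(z-|\alpha|-|\xi|^2)}}{|\alpha|+|\xi|^2-z}\,\Pi_\alpha^\xi.
\]
Apply (\ref{proj}) and $2\coth(3/2)<3$.

(d) A translation in $v$ transforms $e^{\gamma x}P_0e^{-\gamma x}=P_0-\gamma v$ into $P_0+2\gamma\p_x-\gamma^2$. Hence $\|e^{\gamma x}\p_ve^{-tP_0}e^{-\gamma x}\|\le Ct^{-1/2}e^{t\gamma^2}$. Take $\gamma=\pm t^{-1/2}$.
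\ef

Let $\vV\subset L^2(\bR^{2n})$ be the form domain of $H$, with the norms $\|u\|_{(r)}=\|(H+r)^{1/2}u\|$, $r\ge1$.

\begin{lemma}\label{lions}
Let $B:\vV\to\vV'$ be bounded, with $\Re\w{Bu,u}\ge c\|u\|_{(r)}^2$. Then $Q=v\cdot\na_x+B$ is an isomorphism from $\{u\in\vV;\ v\cdot\na_xu\in\vV'\}$ onto $\vV'$, and
\[
\|Q^{-1}f\|_{(r)}\le c^{-1}r^{-1/2}\|f\|,\qquad f\in L^2.
\]
\end{lemma}
\pf Mollifying in $x$ shows that $\Re\w{v\cdot\na_xu,u}=0$ on this domain. This gives the estimate, as well as an a priori bound for $f\in\vV'$. If $B=H+1$, the range is closed and contains $L^2$, so $Q$ is onto. The general case follows by the continuity method.
\ef

The domain does not depend on $B$, so $Q^{-1}$ depends holomorphically on $B$.

We use the regularised determinants $\det_p$ (\cite{sim}). If $K(\lambda)\in S_p$ is holomorphic, the order of a zero of $\det_p(1+K(\lambda))$ is the multiplicity of $1+K(\lambda)$ in the sense of \cite{gs}. This multiplicity is unchanged under multiplication by invertible holomorphic families. Since $P_0+W_F-z=(1+W_FR_0(z))(P_0-z)$, the multiplicity of $1+W_FR_0(z)$ at a point $z\notin\bR_+$ is the algebraic multiplicity of $z$ as an eigenvalue of $P_0+W_F$. The range of $W_F$ is supported in $I$, so $R_0(z)$ may be replaced here by $\one_IR_0(z)\one_I$.

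\begin{lemma}\label{sector}
$W_FR_0(z)\in S_p$ for $p>24n$ and $z\notin\bR_+$. For every $\ep>0$ there is $C$ such that $1+W_FR_0(z)$ is invertible if $|\arg z|\ge\f\pi3+\ep$ and $|z|\ge C(1+\|F\|_\infty^2)$.
\end{lemma}
\pf For $|\Im\theta|<\pi/6$ and $\Re(e^{-\theta}(z+\f n2))<0$, Lemma \ref{lions} applies to
\[
Q_\theta=v\cdot\na_x-e^{-3\theta}\Delta_v+\tfrac14e^\theta|v|^2-e^{-\theta}(z+\tfrac n2).
\]
Put $K_\theta(z)=e^{-2\theta}W_FQ_\theta^{-1}$, and let $\chi\in C_0^\infty(\bR^n_x)$ be equal to $1$ on $I$. Integrating in $t$ the estimates (a), (b) of Lemma \ref{free}, we get $\chi R_0(-1)(H+1)^{1/2}\in S_p$ for $p>12n$. Since $(P_0+1)Q_\theta^{-1}$ maps $L^2$ to $\vV'$, the same holds for $\chi Q_\theta^{-1}$. If $u=Q_\theta^{-1}f$, then
\[
\|\chi u\|_{(1)}^2\le C\|Q_\theta\chi u\|\,\|\chi u\|\le C\|f\|\,\|\chi u\|.
\]
Thus $s_j(K_\theta)^2\le Cs_j(\chi Q_\theta^{-1})$, and $K_\theta(z)$ is holomorphic with values in $S_p$, $p>24n$. The first assertion follows from the case $\theta=0$ and the resolvent identity.

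For real $\theta$, a dilation in $v$ makes $K_\theta(z)$ unitarily equivalent to $W_FR_0(z)$. By analytic continuation, first in $\theta$ for $z<-n/2$ and then in $z$, we have $\det_p(1+K_\theta(z))=\det_p(1+W_FR_0(z))$. For $\pm\arg z\ge\f\pi3+\ep$ take $\theta=\mp i(\f\pi6-\f\ep2)$. Lemma \ref{lions} with $r=|z|$ gives $\|K_\theta(z)\|\le C\|F\|_\infty|z|^{-1/2}$ for large $|z|$.
\ef

We now introduce a determinant whose Taylor coefficients can be computed. Set
\be\label{AE}
t_0=r^{-12},\quad A=\int_0^{t_0}e^{tz}e^{-tP_0}dt,\quad E=e^{-t_0P_0/2},\quad\tilde R=e^{t_0z}R_0(z),
\ee
so that $R_0(z)=A+E\tilde RE$, and define
\[
\vD(z,W)=\det\big(1+E(1+WA)^{-1}WE\tilde R\big).
\]

\begin{lemma}\label{calD}
Fix $F$, and let $W=W_F$ or $W=-F\cdot(\na_v+\f v2)$. Let $r$ be large, $|z|\le2r$ and $\dist(z,\bR_+)\ge1$. Then $g\mapsto\vD(z,gW)$ is holomorphic for $|g|\le4$, equals $1$ at $g=0$, and satisfies $\log|\vD(z,gW)|\le r^C$. Its zeros are the points $-1/\lambda_j$ of this disc, where the $\lambda_j$ are the eigenvalues of $WR_0(z)$ repeated according to multiplicity.
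\end{lemma}
\pf We have $\|WA\|=O(t_0^{1/2})$ and
\[
1+gWR_0(z)=(1+gWA)\big(1+g(1+gWA)^{-1}WE\tilde RE\big).
\]
The determinant of the last factor is $\vD(z,gW)$, which identifies the zeros. The operator added to $1$ in the definition of $\vD$ is $E\one_I$ times an operator of norm $O(e^{7r})$. Hence $\log|\vD|\le\sum_j\log(1+Ce^{7r}s_j(E\one_I))\le r^C$ by Lemma \ref{free}(b).
\ef

\section{The free resolvent in dimension one}

In this section $z=r\zeta_0$ and $0<\ep<1/2$. Let $\ell_yu=\p_vu(y,0)$. By Lemma \ref{free}(a), $\ell_yE$ and $E\ell_y^*$ have norm at most $r^C$. Define
\be\label{kappa}
\kappa(y-y')=\ell_yE\tilde RE\ell_{y'}^*=\f1{2\pi}\int_\bR e^{i\xi(y-y')}k(\xi)\,d\xi.
\ee
The eigenfunction expansion gives
\[
k(\xi)=\sum_{j\ge0}\f{e^{t_0(z-j-\xi^2)}}{j+\xi^2-z}\,\psi_j'(2i\xi)^2 .
\]
So $k$ is even, and holomorphic in $(\xi,z)$ as long as $z-\xi^2\notin\bN$. For $\Re(\xi^2-z)>0$, (\ref{mehler}) gives
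\be\label{kint}
k(\xi)=\int_{t_0}^\infty e^{tz-\xi^2(t-2\tau)}\,\f{(2\sinh t)^{-1}-\tau^2\xi^2}{\sqrt{2\pi(1-e^{-2t})}}\,dt.
\ee
Let $\xi_1\in[r^{3/4},2r^{3/4}]$. Denote by $\Gamma_0$ the path from $0$ to $\xi_1$ formed by the segment $[0,\xi_1e^{-5i\pi/12}]$ and the short arc of the circle $|\xi|=\xi_1$.

\begin{lemma}\label{symbol}
{\rm (a)} If $|\xi|\ge\xi_1$ and $|\arg\xi|\le\pi/8$, then
\[
|k(\xi)|\le r^C\exp(Cr^{3/2}/|\xi|-ct_0^3|\xi|^2).
\]

{\rm (b)} $|k(\xi)|\le e^{C\xi_1}$ on $\Gamma_0$.

{\rm (c)} $\log|k(\xi)|=(\f43+o(1))\Re z^{3/2}/\xi$, uniformly for $\xi_1\le\xi\le r^{3/2-\ep}$.
\end{lemma}
\pf Part (a) follows from (\ref{kint}) and the inequality
\be\label{elem}
rt-c|\xi|^2\min(t,t^3)\le Cr^{3/2}/|\xi|-t,\qquad t>0,\ |\xi|\ge\xi_1.
\ee

(b) Write $\xi=|\xi|e^{-i\phi}$, $0\le\phi\le5\pi/12$. In (\ref{kint}) integrate along the arc from $t_0$ to $t_0e^{i\phi}$ and then along the ray $\arg t=\phi$. By continuation from large negative $z$, this represents $k(\xi)$ whenever $\Re(e^{i\phi}(\xi^2-z))>0$, which is the case on $\Gamma_0$. The small arc contributes $O(r^C)$. With $\omega_j=(2j+1)\pi$ one has
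\[
\xi^2(t-2\tau)=\sum_{j\ge0}\f{8\xi^2t^3}{\omega_j^2(\omega_j^2+t^2)}.
\]
On the ray each term has argument in $[-\phi,\phi]$, so the real part of the sum is at least $c|\xi|^2\min(|t|,|t|^3)$. On the circular part of $\Gamma_0$ we conclude by (\ref{elem}). On the segment we use $\Re(tz)\le-cr|t|$.

(c) Put $t=t_*s$ with $t_*=2\sqrt r/\xi=o(1)$, and $\omega=r^{3/2}/\xi\ge r^\ep$. For $|s|\le3$ the exponent in (\ref{kint}) is $2\omega\Phi(s)$, where $\Phi(s)=\zeta_0s-s^3/3+O(t_*^2)$ is holomorphic. It has a non-degenerate critical point $s_c=e^{i\pi/12}+o(1)$, and $\Phi(s_c)=\f23\zeta_0^{3/2}+o(1)$. After a small arc as in (b), follow the ray through $s_c$ up to $|s|=3$, then this circle down to $s=3$, then the real axis.

On the ray $\Re\Phi=2^{-1/2}(|s|-|s|^3/3)+o(1)$ in $C^2$, so its maximum is at $s_c$. On the circle $\Re\Phi\le3-9/\sqrt2+o(1)<0$. For $s\ge3$ the real part of the exponent is at most $-rt$, because $(t-2\tau)/t$ is increasing. The amplitude is $O(r^C)$ on the contour, and equals $-(4\pi t_*s)^{-1/2}r(s^2+o(1))$ near $s_c$. Laplace's method gives (c).
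\ef

Fix $[a,b]\subset\,]0,L[$ and put
\be\label{grid}
l=b-a,\qquad N=\lfloor r^{3/2-\ep}\rfloor,\qquad x_j=a+(j-\tfrac12)\f lN,\quad1\le j\le N.
\ee
For $S\subset\{1,\dots,N\}$ let $\Delta_S=\det(\kappa(x_i-x_j))_{i,j\in S}$, with $\Delta_\emptyset=1$.

\begin{prop}\label{minor}
One has
\[
\max_S\log|\Delta_S|\ge\Big(\big(1-\tfrac43\ep\big)\f lL\,h_*(\zeta_0)-o(1)\Big)T.
\]
\end{prop}
\pf Let $M=(\kappa(x_i-x_j))_{1\le i,j\le N}$. We first compare $M$ with a circulant matrix. Choose $\xi_1\in\f{2\pi}l(\bZ+\f12)$ and set
\[
\kappa_1(y)=\f1l\sum_{\xi\in\f{2\pi}l\bZ,\ |\xi|>\xi_1}e^{i\xi y}k(\xi),\qquad\Gamma_\pm=\xi_1+e^{\pm i\pi/8}\bR_+.
\]
The function $k$ has no pole in the closed fourth quadrant, nor between $\Gamma_-$ and $\Gamma_+$. By the residue theorem,
\[
\kappa(y)-\kappa_1(y)=\f1\pi\int_{\Gamma_0}\cos(\xi y)k(\xi)\,d\xi+\f1\pi\sum_\pm\int_{\Gamma_\pm}\f{\cos(\xi y)k(\xi)}{1-e^{\mp il\xi}}\,d\xi.
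\]
Let $y=x-x'$, where $x'\in[a,b]$ and $x$ lies in the complex rhombus $|\arg(x-a)|<\pi/8$, $|\arg(b-x)|<\pi/8$. On $\Gamma_\pm$ we have $|\Im(\xi y)|\le C\xi_1+l|\Im\xi|$ and $|1-e^{\mp il\xi}|\ge ce^{l|\Im\xi|}$. By Lemma \ref{symbol}, $(\kappa-\kappa_1)(x-x')$ is holomorphic in $x$ and bounded by $e^{C\xi_1}$ in the rhombus.

The points $x_i$ are covered by $O(\log r)$ discs whose doubles lie in the rhombus. On each disc, the Taylor expansion in $x$ to order $C\xi_1$ has error at most $1/N$. Hence $M$ is the sum of $M_1=(\kappa_1(x_i-x_j))$, a matrix of rank $d=O(\xi_1\log r)$, and a matrix of norm at most $1$. It follows that $s_j(M)\ge s_{j+d}(M_1)-1$.

The matrix $M_1$ is circulant, hence normal. Its eigenvalues are $\f Nl\sum k(\xi')$, where $\xi'$ runs over a residue class of $\f{2\pi}l\bZ$ modulo $2\pi N/l$, with $|\xi'|>\xi_1$. Suppose that the class contains a point $\xi$ with $\xi_1<|\xi|\le N/\log r$. By Lemma \ref{symbol}(a) the other terms add up to at most $r^Ce^{Cr^\ep}$, which is $o(|k(\xi)|)$ by Lemma \ref{symbol}(c). Therefore
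\[
\log s_j(M_1)\ge\Big(\f43-o(1)\Big)\f{\Re z^{3/2}}{\xi_1+\pi(j+1)/l},\qquad j\le\f{cN}{\log r}.
\]
Summing over $j>d$ we obtain
\be\label{sumsv}
\sum_j\log^+s_j(M)\ge\f{4l}{3\pi}\Re z^{3/2}\,\Big(\f34-\ep-o(1)\Big)\log r.
\ee

To pass to principal minors we use the symmetry of $M$ and a pivoting argument of Mehrmann and Poloni \cite{mp}. Let $S$ maximise $|\Delta_S|$. In the decomposition $S\cup S^c$ write
\[
M=\begin{pmatrix}B_1&B_2\\B_2^t&B_3\end{pmatrix},\qquad
M'=\begin{pmatrix}-B_1^{-1}&B_1^{-1}B_2\\B_2^tB_1^{-1}&B_3-B_2^tB_1^{-1}B_2\end{pmatrix}.
\]
The graphs of $M$ and $M'$ differ by a signed exchange of the coordinates indexed by $S$. So, up to signs and ordering, the minors of $M'$ are those of $M$ divided by $\Delta_S$, and principal minors correspond to principal minors. Thus the principal minors of $M'$ have modulus at most $1$. Since $M'$ is symmetric, those of order one and two give $|M'_{ij}|^2\le2$. Now $\det(1+M^*M)$ is the sum of the squared moduli of all minors of $M$. By Hadamard's inequality,
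\[
\prod_j(1+s_j(M)^2)=|\Delta_S|^2\det(1+M'^*M')\le|\Delta_S|^2(1+2N)^N.
\]
As $N\log N=o(T)$, the proposition follows from (\ref{sumsv}).
\ef

\section{High-energy bounds for the determinant}

In this section $z=r\zeta$ with $\zeta$ in a compact subset of $\bC\setminus\bR_+$, and $\|F\|_\infty\le r^{1/4}$. For $\rho$ in the non-empty open sector $\{\Re\rho>0,\ \Re(\rho\zeta)<0\}$ set
\[
Q=v\p_x+\one_I(H+r)+\rho(1-\one_I)(H-z).
\]
For large $r$, Lemma \ref{lions} applies to $Q+W_F$ with a constant independent of $r$ and $F$. Consider the operators
\[
G_F=\one_I(Q+W_F)^{-1}\one_I=G_0(1+W_FG_0)^{-1},\qquad R_I=\one_IR_0(z)\one_I
\]
on $L^2(I\times\bR)$. Note that $\|W_FG_0\|=O(r^{-1/4})$. Stretching the variable $x$ outside $I$ multiplies $\rho$ by a positive number and does not change $G_F$. Being holomorphic in $\rho$, $G_F$ is therefore independent of $\rho$, and it is holomorphic in $(z,F)$.

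For $\Re z<0$ we may take $\rho=1$, so that $Q=P_0-z+(z+r)\one_I$. The resolvent identity gives $G_0=R_I(1-(z+r)G_0)$, and shows that $1-(z+r)G_0$ has the inverse $1+(z+r)R_I$. Both facts persist by analytic continuation. Hence
\be\label{factor}
\big(1-(z+r)G_F\big)(1+W_FG_0)=(1+W_FR_I)\big(1-(z+r)G_0\big).
\ee
We shall see that $G_F\in S_4$. Define
\[
d_r(z,F)={\det}_4\big(1-(z+r)G_F\big).
\]
By (\ref{factor}), the zeros of $z\mapsto d_r(z,F)$ are the eigenvalues of $P_0+W_F$. The zeros of $g\mapsto d_r(z,gF)$ are the points $-1/\lambda_j$, where the $\lambda_j$ are the eigenvalues of $W_FR_0(z)$. In both cases the multiplicities agree.

\begin{lemma}\label{moments}
There is an operator $X$, depending on $r,\zeta,F$, such that
\[
d_r(r\zeta,F)={\det}_4(1-(1+\zeta)X),\qquad\|X\|\le C,\qquad\|X\|_4^4\le CT.
\]
If $\mathfrak w$ is a word of length at least four in two letters, then, uniformly in $F$,
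\be\label{words}
\lim_{r\to\infty}\f1T\tr\mathfrak w(X,X^*)=\f{3L}{8\pi^2}\iint_{\bR^2}\mathfrak w\Big(\f1p,\f1{\bar p}\Big)dy\,d\eta,\qquad p=1+\eta^2+iy.
\ee
\end{lemma}
\pf {\it Step 1: the weight.} The $j$-th eigenvalue of $-\p_v^2+|\xi v|$ is comparable to $|j\xi|^{2/3}$. So (\ref{maximal}) and the min-max principle give
\be\label{sv}
s_j\big((\hat P_0(\xi)+r)^{-1}\big)\le C(r+j+|j\xi|^{2/3})^{-1},\qquad r\ge1.
\ee
The operator $Z=R_0(-r)(H+r)^{1/2}$ satisfies $ZZ^*=\Re R_0(-r)$. For a measurable set $J\subset I$ it follows that
\be\label{Z}
\|\one_JZ\|_4^4\le\|\one_JZZ^*\|_2^2\le C|J|\sum_{j\ge1}\int\f{d\xi}{(r+j+|j\xi|^{2/3})^2}\le C|J|\f{\log r}{\sqrt r}.
\ee

Let $\beta(x)=b\int_{-\infty}^x\one_I$, and let $Q_b$ be the differential operator $e^{-\beta v}(Q+W_F)e^{\beta v}$, that is,
\[
Q_b=Q+W_F+b\one_Iv^2-\big(\one_I+\rho(1-\one_I)\big)(2\beta\p_v+\beta^2)-F\beta.
\]
Lemma \ref{lions} applies to $Q_b$, with a uniform constant, when $\Re b>-1/8$ and $|b|<2\sqrt r/\log r$. Write
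\[
X_b=r\one_IQ_b^{-1}\one_I=r\one_IZB_b,\qquad B_b=(H+r)^{-1/2}(P_0+r)Q_b^{-1}\one_I.
\]
The operator $B_b$ is bounded, so $X_b$ is holomorphic in $b$ with values in $S_4$. For imaginary $b$ it is unitarily equivalent to $X_0=rG_F$. Hence $\det_4(1-(1+\zeta)X_b)=d_r(z,F)$ for all these $b$. From now on
\[
b=\sqrt r/\log r,\qquad X=X_b.
\]

Let $f\in L^2(I\times\bR)$ and $u=Q_b^{-1}f$. Then $\|u\|_{(r)}\le Cr^{-1/2}\|f\|$, so $\|X\|\le C$. With $m(v)=v(1+\delta v^2)^{-1/2}$, $0<\delta<1$, one has $\|Q_b(mu)-mf\|\le C\|u\|_{(r)}$. Taking the real part of the scalar product with $mu$ gives
\[
b\|\one_Ivmu\|^2\le\|f\|\,\|\one_Ivmu\|+Cr^{-1}\|f\|^2.
\]
Letting $\delta\to0$, we get $\|b\one_Iv^2u\|\le C\|f\|$. The other terms of $Q_b-P_0-r$ are forms bounded uniformly with respect to $\|\cdot\|_{(r)}$. Thus $\|B_b\|\le Cr^{-1/2}$, and (\ref{Z}) yields
\be\label{XJ}
\|\one_JX\|_4^4\le C|J|\,T.
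\ee

{\it Step 2: a periodic model.} Let $\omega=\sqrt{1+4b}$ and consider
\[
M=v\p_x-\p_v^2+\tfrac14\omega^2v^2+r\quad\text{on }(\bR/L\bZ)\times\bR,\qquad Y=rM^{-1}.
\]
We regard $Y$ as an operator on $L^2(I\times\bR)$. It is the direct sum of its fibres $Y(\xi)$, $\xi\in\f{2\pi}L\bZ$, and $\|Y\|\le1$. The fibre of $M$ is unitarily equivalent to $\omega(\hat P_0(\omega^{-3/2}\xi)+\f12+\f r\omega)$. By (\ref{sv}), $s_j(Y(\xi))\le Cr(r+\omega j+|j\xi|^{2/3})^{-1}$, and so
\be\label{Y}
\|Y(\xi)\|_2^2\le C\min\big(r/\omega,\ r^{3/2}|\xi|^{-1},\ r^2|\xi|^{-4/3}\big),\qquad\|Y\|_2^2\le CT.
\ee
Let $\chi\in C_0^\infty(]0,L[;[0,1])$ be equal to $1$ outside a set of measure $\delta$. For $u$ as in Step 1,
\[
M\chi u=\chi f+v\chi'u+\chi\big(\tfrac12+2\beta\p_v+\beta^2+F\p_v+F\beta\big)u=\chi f+o(1)\|f\|\quad\text{in }L^2.
\]
Hence $X-Y=(1-\chi)X-Y(1-\chi)+YB$ with $\|B\|=o(1)$. By translation invariance, $\|Y(1-\chi)\|_4^4\le\|Y(1-\chi)\|_2^2\le C\delta T$. Using (\ref{XJ}) and letting $\delta\to0$, we get $\|X-Y\|_4^4=o(T)$. By H\"older's inequality it suffices to prove (\ref{words}) for $Y$.

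{\it Step 3: the traces.} By (\ref{Y}), the frequencies outside the range $r^{3/4}\le|\xi|\le r^{3/2}/\log r$ contribute $O(r^{3/2}\log\log r)$. Inside this range put $y=\xi v/r$. Then
\[
Y(\xi)=(1+h^2D_y^2+iy+\ep y^2)^{-1},\qquad h=\f{|\xi|}{r^{3/2}}=o(1),\quad\ep=\f{\omega^2r}{4\xi^2}=o(1).
\]
The symbol $p+\ep y^2$ is elliptic for the order function $1+\eta^2+|y|+\ep y^2$, uniformly in $\ep\in[0,1]$. The semiclassical calculus (\cite[Chapters 7--9]{ds}) gives
\[
2\pi h\tr\mathfrak w(Y(\xi),Y(\xi)^*)=\iint\mathfrak w(1/p,1/\bar p)\,dy\,d\eta+o(1).
\]
Finally, the sum of $(2\pi h)^{-1}$ over these frequencies is $(\f{3L}{8\pi^2}+o(1))T$.
\ef

\begin{prop}\label{upper}
Let $r\to\infty$ along a sequence, let $\|F_r\|_\infty\le r^{1/4}$, and put
\[
u_r(\zeta)=T^{-1}\log|d_r(r\zeta,F_r)|.
\]
Then $(u_r)$ is relatively compact in $L^1_{\rm loc}(\bC\setminus\bR_+)$. Every limit is a subharmonic function $h\le h_*$ which vanishes for $|\arg\zeta|>\pi/3$. Along the corresponding subsequence, $\limsup u_r(\zeta)\le h(\zeta)$ at every point. If $F_r=0$, then $u_r\to0$ locally uniformly.
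\end{prop}
\pf Put $w=1+\zeta$. Since $\log|\det_4(1-wX)|\le C\|wX\|_4^4$, the $u_r$ are locally bounded above. For small $w$ one has $\log\det_4(1-wX)=-\sum_{k\ge4}w^k\tr X^k/k$. As $\int p^{-k}dy=0$ for $k\ge2$, (\ref{words}) shows that $u_r\to0$ near $\zeta=-1$. The compactness and the pointwise inequality now follow from \cite[Theorem 4.1.9]{hor}. By Lemma \ref{sector}, a limit $h$ is harmonic in the connected set $|\arg\zeta|>\pi/3$, so it vanishes there. If $F_r=0$, the $u_r$ are harmonic, and the same argument applies in all of $\bC\setminus\bR_+$.

It remains to prove $h\le h_*$. Let $e(s)=(1-s)\exp(s+s^2/2+s^3/3)$ and $B=e(wX)^*e(wX)-1$. For $0<\delta<1$,
\[
2\log|d_r|=\tr\log(1+B)\le\tr f_\delta(B),\qquad f_\delta(s)=\log\max(1+s,\delta).
\]
The operator $B$ is an entire series in words of length $k\ge4$, each of trace norm at most $C^kT$. We approximate $f_\delta(s)/s$ uniformly by polynomials, apply (\ref{words}), and let $\delta\to0$. This gives
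\[
\limsup u_r(\zeta)\le\f{3L}{8\pi^2}\iint\log|e(w/p)|\,dy\,d\eta.
\]
Computing the terms as principal values, we find
\[
\int\log|e(w/p)|\,dy=\pi\big(|\eta^2-\Re\zeta|-1-\eta^2\big)+\pi\Re w=2\pi(\Re\zeta-\eta^2)_+.
\]
Therefore $h(\zeta)\le\f L\pi(\Re\zeta)_+^{3/2}$. Let $\pi/3<\phi_1<\pi/2$. Since $h$ vanishes on the ray $\arg\zeta=\phi_1$, the Phragm\'en-Lindel\"of principle gives
\[
h(se^{i\phi})\le\f L\pi s^{3/2}\,\f{\sin\f32(\phi_1-\phi)}{\sin\f32\phi_1},\qquad0<\phi<\phi_1.
\]
Letting $\phi_1\to\pi/3$ yields $h\le h_*$ in the upper half-plane. The lower half-plane is treated in the same way.
\ef

\section{Oscillating potentials and the lower bound}

We return to $z=r\zeta_0$ and to the notation (\ref{AE}), (\ref{grid}). Put $\Lambda=\lfloor r^{40}\rfloor$. A quantity is called \emph{negligible} if it is $O(e^{-cr^4})$ for some $c>0$, and $\equiv$ denotes equality up to a negligible term. By Lemma \ref{free}(a), $(1-\Pi_\Lambda)E$ is negligible, even after applying $\p_v$ or $\ell_y$. The same holds with $E^*$ in place of $E$. Let $\hat A(\xi)$ be the fibre of $A$.

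\begin{lemma}\label{average}
There is a complex measure $\nu$ on $[\Lambda^6,r^C]$, of total variation at most $r^C$, such that for $|p|\le\Lambda^2$, $k,k'\le\Lambda+1$ and $j\in\{0,1,2\}$,
\[
\int q^{-j}\w{\hat A(\pm q+p)\psi_k,\psi_{k'}}\,d\nu(q)\equiv\delta_{j0}\int_\bR\f{\psi_k(v)\psi_{k'}(v)}{0\pm iv}\,dv.
\]
\end{lemma}
\pf By parity it suffices to treat the sign $+$. Put $d=\Lambda^2$ and let $q\ge d^3$. By (\ref{mehler}) and Lemma \ref{free}(c), we may replace $\hat A(q+p)$ by $(\hat P_0(q+p)-z)^{-1}$. We claim that the matrix element of the latter equals
\[
\int\psi_{k'}(v-i)\,\big(q(1+iv)+B\big)^{-1}\varphi\;dv,
\]
where
\[
\varphi=\psi_k(\cdot-i),\qquad B=-\p_v^2+\tfrac14(v-i)^2-\tfrac12+p(1+iv)-z.
\]
For large negative $\Re z$ this follows by analytic continuation of the invariance under real translations in $v$. Both sides are holomorphic for $\Re z<q/2$, where the inverse has norm at most $1$ by accretivity. This proves the claim.

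Put $u_0=(1+iv)^{-1}\varphi$ and $u_{m+1}=-(1+iv)^{-1}Bu_m$. Then
\[
\big(q(1+iv)+B\big)\sum_{m<d}q^{-m-1}u_m=\varphi+q^{-d}Bu_{d-1}.
\]
We use the norms $\sup_{|\Im v|\le\sigma}e^{\sigma|\Re v|}|u(v)|$, letting $\sigma$ decrease from $\f12$ to $\f14$ in $d$ equal steps. The generating function of the Hermite polynomials gives $|\psi_k(v)|\le e^{|v|\sqrt k+k/2}|e^{-v^2/4}|$, so the initial norm is at most $e^{C\Lambda}$. By Cauchy's inequalities each step costs a factor $Cd^2$. Hence $q^{-d}\|Bu_{d-1}\|\le e^{C\Lambda}(C/d)^d$, and this is still negligible after multiplication by $\|\psi_{k'}(\cdot-i)\|\le e^{C\Lambda}$.

Up to a negligible term, the matrix element is thus $q^{-1}f(1/q)$, where $f$ is a polynomial of degree less than $d$. Shifting the contour back gives $f(0)=\int\psi_k\psi_{k'}(0+iv)^{-1}dv$.

Let $h_1=d^{-3}$ and $h_2=h_1/(4(d+1)^2)$. For every polynomial $f$ of degree at most $d+1$, Markov's inequality gives $\sup_{[0,h_1]}|f'|\le2(d+1)^2h_1^{-1}\sup_{[0,h_1]}|f|$, whence $|f(0)|\le2\sup_{[h_2,h_1]}|f|$. By the Hahn-Banach theorem there is a measure $\nu_0$ on $[1/h_1,1/h_2]$, of total variation at most $2$, such that $\int f(1/q)\,d\nu_0(q)=f(0)$ for all these $f$. Take $d\nu=q\,d\nu_0$.
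\ef

\begin{prop}\label{extract}
Let $S\subset\{1,\dots,N\}$ have $m\ge1$ elements. There are complex functions $V_1,\dots,V_{2m}\in C_0^\infty(]a,b[)$, with $\|V_i^{(k)}\|_\infty\le r^{C(k+1)}k!^2$ for all $k$, such that
\[
|\Delta_S|\le1+r^{Cm}\,\Big|\p_{c_1}\cdots\p_{c_{2m}}\vD\Big(z,\sum_ic_iW_{V_i'}\Big)\Big|_{c=0}\Big|.
\]
\end{prop}
\pf Let $\chi$ be a Gevrey function of order $2$, supported in $[-\f14,\f14]$ and equal to $1$ on $[-\f18,\f18]$. Let $\phi$ be the function with Fourier transform $\chi(\xi/(16\Lambda))$, so that $|\phi(x)|\le C\Lambda e^{-c\sqrt{\Lambda|x|}}$. For $j\in S$ and $q_j$ in the support of $\nu$, put
\[
a_j^+=\chi\big(N(x-x_j)/l\big),\qquad a_j^-=a_j^+\,\phi(x-x_j),\qquad V_j^\pm=\f{a_j^\pm e^{\pm iq_jx}}{\pm iq_j}.
\]
These $2m$ functions satisfy the required bounds. Their derivatives are $F_j^\pm=b_j^\pm e^{\pm iq_jx}$, where $b_j^\pm=a_j^\pm\pm(iq_j)^{-1}(a_j^\pm)'$. The part of $a_j^\pm$ or $(a_j^\pm)'$ with frequencies larger than $\Lambda^2/2$ is negligible in $L^\infty$.

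Let $W=\sum_{j,\pm}c_j^\pm W_{F_j^\pm}$ and
\[
\vT(c)=E(1+WA)^{-1}WE=EWE-EWAWE+\cdots.
\]
Only the coefficients of square-free monomials in $c$ matter. If such a monomial involves two different indices $j$, each term of its coefficient contains a factor $\one_J\p_vA\one_{J'}$ with $\dist(J,J')\ge l/(2N)$. By Lemma \ref{free}(d) this factor is $O(\exp(-cr^{9/2}))$, while the number of terms and the other factors contribute at most $(2N)!\,r^{CN}$. So the coefficient is negligible. The coefficient of $c_j^\pm$ is negligible as well, because $\Pi_\Lambda F_j^\pm\Pi_\Lambda$ is.

There remains the coefficient of $c_j^+c_j^-$, which is
\[
\vT_j(q_j)=-\sum_\pm E\,\p_v\,b_j^\mp\hat A(D_x\pm q_j)\,b_j^\pm\,\p_v\,E.
\]
We insert $\Pi_\Lambda$ next to both factors $E$ and apply Lemma \ref{average}. Since $(0+iv)^{-1}+(0-iv)^{-1}=2\pi\delta(v)$, we get
\[
\int\vT_j(q)\,d\nu(q)\equiv-2\pi E\,\Pi_\Lambda\,a_j^+a_j^-\,\p_v\delta(v)\p_v\,\Pi_\Lambda E.
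\]
Now $a_j^+a_j^-\equiv\phi(x-x_j)$ in $L^\infty$, and $\hat\phi=1$ on $[-2\Lambda,2\Lambda]$. So $a_j^+a_j^-$ may be replaced here by $\delta(x-x_j)$. This gives
\be\label{rankone}
\int\vT_j(q)\,d\nu(q)\equiv2\pi E\ell_{x_j}^*\ell_{x_j}E.
\ee

So far the errors are measured in operator norm. Up to rank one, each of them is $E\one_I$ times an operator of norm at most $e^{r^2}$. By Lemma \ref{free}(b) their singular values of index larger than $r^C$ have negligible sum. Hence the errors are negligible in trace norm too.

For trace class operators $B_1,\dots,B_k$, let $\mathcal L(B_1,\dots,B_k)$ be the coefficient of $t_1\cdots t_k$ in $\det(1+\sum t_iB_i)$. It is multilinear and bounded by $k!\prod\|B_i\|_1$. The coefficient of $\prod c_j^+c_j^-$ in $\vD=\det(1+\vT(c)\tilde R)$ is a sum of such expressions over the partitions of the $2m$ variables. Since $\|\tilde R\|\le Ce^{3r}$, an error in one argument is amplified at most by $e^{CrN}\le e^{Cr^{5/2}}$, and stays negligible. So this coefficient equals $\mathcal L((\vT_j(q_j)\tilde R)_{j\in S})$ up to a negligible term.

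We integrate with respect to $\prod_jd\nu(q_j)$. By (\ref{rankone}) and (\ref{kappa}) the result is $(2\pi)^m\Delta_S$, up to a negligible term. The product measure has total variation at most $r^{Cm}$, so some choice of the $q_j$ has the required property.
\ef

For $V\in\vX$ let $\lambda_j$ be the eigenvalues of $W_{V'}R_0(r\zeta_0)$, and set
\[
U_r(V)=\sum_j\log^+|\lambda_j|.
\]

\begin{prop}\label{lower}
Let $\bP$ be admissible. For $\bP$-almost every $V$, $\liminf U_r(V)/T\ge h_*(\zeta_0)$ as $r\to\infty$ through the powers of $2$.
\end{prop}
\pf Take a set $S$ which maximises $|\Delta_S|$, and let $d=2|S|\le2N$. Let $p_r(V)$ be the coefficient of $g^d$ in $\vD(z,gW_{V'})$. This is a continuous homogeneous polynomial of degree $d$ on $\vX$, and the derivative in Proposition \ref{extract} is the constant $\p_{V_1}\cdots\p_{V_d}p_r$. At the cost of a factor $2^d$ we may take the $V_i$ real.

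Let $\|\cdot\|_{\rm CM}$ be the Cameron-Martin norm. By the closed graph theorem, $\|V\|_{\rm CM}\le C_s\sup_kk!^{-s}\|V^{(k)}\|_\infty$ for every $s>1$ and all $V$ supported in $[a,b]$. Taking $s$ large gives $\|V_i\|_{\rm CM}\le\exp(r^{\ep/2})$ for large $r$. By Gaussian integration by parts,
\[
|\p_{V_1}\cdots\p_{V_d}p_r|\le\sqrt{d!}\;\|p_r\|_{L^2(\bP)}\prod_i\|V_i\|_{\rm CM}.
\]
Thus $\log\|p_r\|_{L^2(\bP)}\ge\log|\Delta_S|-o(T)$.

The inequality of Carbery and Wright \cite{cw} states that
\[
\bP\big(|p|\le\theta\|p\|_{L^2(\bP)}\big)\le Cd\,\theta^{1/d}
\]
for a polynomial $p$ of degree $d$ in Gaussian variables. The constant is absolute, so the inequality extends to $\vX$ by finite dimensional approximation. With $\theta=r^{-3d}$ the right-hand side is $O(r^{-3/2})$. By the Borel-Cantelli lemma, almost surely
\be\label{pr}
\log|p_r(V)|\ge\log|\Delta_S|-o(T),\qquad r=2^k\to\infty.
\ee

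We next bound $p_r(V)$ in terms of $U_r(V)$. By Lemma \ref{calD} and Jensen's formula, at most $r^C$ of the $\lambda_j$ have modulus $\ge1$. Write
\[
\vD(z,gW_{V'})=f(g)\prod_{|\lambda_j|\ge1}(1+g\lambda_j).
\]
Then $f(0)=1$, $f$ has no zero in the unit disc, and $\log|f|\le r^C$ on the circle $|g|=2$. Let $|g|=r^{-C'}$ with $C'$ large. The Borel-Carath\'eodory inequality gives $|f(g)|\le2$, and the product is at most $\prod(1+|g|)|\lambda_j|\le2e^{U_r(V)}$ in modulus. By Cauchy's inequality, $|p_r(V)|\le4r^{C'd}e^{U_r(V)}$.

Together with (\ref{pr}) and Proposition \ref{minor}, this gives $\liminf U_r(V)/T\ge(1-\f43\ep)\f lLh_*(\zeta_0)$ almost surely. Let $\ep\to0$ and $l\to L$ along sequences.
\ef

\section{Asymptotic distribution of eigenvalues}

{\noindent\bf Proof of Theorem \ref{th1}.} (a) By \cite[Theorem 5.3]{nw}, $P_V$ has no eigenvalue in $\{|z|<\delta\}\setminus\bR_+$ for some $\delta>0$. Hence $\vN_V(r,\alpha)$ is finite, and by Lemma \ref{sector} it is bounded if $\alpha>\pi/3$.

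Apply Proposition \ref{upper} with $F_r=V'$. If the $z_j$ are the eigenvalues of $P_V$, then
\be\label{riesz}
\f1{2\pi}\Delta u_r=\f1T\sum_j\delta_{z_j/r}.
\ee
By compactness these measures are locally bounded in $\bC\setminus\bR_+$. So $\vN_V(r,\alpha)-\vN_V(r/2,\alpha)=O(T)$, and (a) follows by summation.

(b) Let $V$ satisfy the conclusion of Proposition \ref{lower}, and let $r$ run through the powers of $2$. Put $R=r^{1/5}$. By Proposition \ref{upper} there are positive numbers $\ep_r\to0$ such that
\[
\psi(g)=(h_*(\zeta_0)+\ep_r)T-\log|d_r(r\zeta_0,gV')|\ge0,\qquad g\in\bC,\ |g|\le R.
\]
By Jensen's formula, the mean of $\log|d_r(r\zeta_0,gV')|$ over $|g|=1$ equals
\[
U_r(V)+\log|d_r(r\zeta_0,0)|=U_r(V)+o(T).
\]
After increasing $\ep_r$, we can therefore find $g_r$ with $|g_r|=1$ and $\psi(g_r)\le2\ep_rT$.

By the Poisson-Jensen formula, $\psi=\psi_1+\sum_k\vG(\cdot,a_k)$. Here $\vG$ is the Green function of the disc $|g|<R$, the $a_k$ are the zeros of $d_r(r\zeta_0,gV')$ with $|a_k|\le\sqrt R$, and $\psi_1\ge0$ is harmonic for $|g|<\sqrt R$. Since $\vG(g_r,a_k)\ge c\log r$, the number of the $a_k$ is at most $C\ep_rr^{3/2}$.

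Let $\vE_r$ be the union of the discs with centres $a_k$ and radius $r^{-1/\sqrt{\ep_r}}$. Let $\vE$ be the set of real numbers which belong to infinitely many $\vE_r$. For every $\sigma>0$ the series $\sum_rr^{3/2-\sigma/\sqrt{\ep_r}}$ converges, so $\vE$ has Hausdorff dimension zero.

Fix $g\in\bR\setminus\vE$. For large $r$, Harnack's inequality gives $\psi_1(g)\le C\ep_rT$, and $\vG(g,a_k)\le C\ep_r^{-1/2}\log r$ for all $k$. Hence $\psi(g)=O(\sqrt{\ep_r}\,T)$. With $F_r=gV'$ this means that $u_r(\zeta_0)\to h_*(\zeta_0)$.

By Proposition \ref{upper}, every limit $h$ of $u_r$ satisfies $h\le h_*$ and $h(\zeta_0)=h_*(\zeta_0)$. The function $h_*$ is harmonic for $0<\arg\zeta<\pi/3$, so $h=h_*$ there by the maximum principle. Both functions vanish for $\arg\zeta>\pi/3$. Thus $u_r\to h_*$ in $L^1_{\rm loc}$ of the upper half-plane, and the measures (\ref{riesz}) for $P_{gV}$ converge vaguely there to $\f1{2\pi}\Delta h_*$. This limit is carried by the ray $\zeta=se^{i\pi/3}$ and equals
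\[
\f{3L}{4\pi^2}\,s^{1/2}\,ds.
\]

The spectrum of $P_{gV}$ lies in $\Re z\ge0$ and is invariant under complex conjugation. By (a), the eigenvalues with $|z|\le\delta r$ and $|\arg z|\ge\alpha$ contribute $O(\delta^{3/2}T)$. It follows that
\[
\vN_{gV}(sr,\alpha)/T\to\f L{\pi^2}s^{3/2},\qquad0<\alpha<\f\pi3,
\]
for every $s\in[1,2]$. By monotonicity the convergence is uniform in $s$, which proves (\ref{weyl}).
\ef

\section{Non-real eigenvalues in any dimension}

Let $n\ge1$ and let $V$ be as in Theorem \ref{th2}. Put $\ga=\na_v+v/2$ and, in this section, $W=-\na V\cdot\ga$. Since
\[
e^{gV/2}P_{gV}e^{-gV/2}=P_0+gW,\qquad g\in\bC,
\]
a point $z\notin\bR_+$ is an eigenvalue of $P_{gV}$ if and only if $1+gWR_0(z)$ is not invertible. Define
\[
\Theta(t)=\int_0^t\tr\big(We^{-sP_0}We^{-(t-s)P_0}\big)\,ds,\qquad t>0.
\]
By Lemma \ref{free}(b), the integral of the trace norm of the integrand is $O(t+t^{-6n})$.

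\begin{prop}\label{theta}
Let $\delta>0$. The function $\Theta$ has no holomorphic extension to the sector $\{0<|t|<\delta,\ |\arg t|<\f\pi6+\delta\}$ which is bounded by a power of $1/|t|$.
\end{prop}
\pf {\it Step 1: a formula for $\Theta$.} Put $s'=t-s$. The trace in the definition of $\Theta$ is
\[
(2\pi)^{-2n}\iint|\hat V(q)|^2\tr\big(q\cdot\ga\,e^{-s\hat P_0(\xi+q)}\,q\cdot\ga\,e^{-s'\hat P_0(\xi)}\big)\,d\xi\,dq.
\]
The coherent states $e_\eta=e^{-i\eta\cdot\ga^*}\psi_0$, $\eta\in\bC^n$, satisfy $\ga e_\eta=-i\eta e_\eta$. Since $\hat P_0(\xi)=\ga^*\cdot\ga+i\xi\cdot(\ga+\ga^*)$,
\[
e^{-s\hat P_0(\xi)}e_{\eta(0)}=e^{-\int_0^s\xi\cdot\eta}\,e_{\eta(s)},\qquad\dot\eta=\xi-\eta.
\]
The operator $B$ under the last trace therefore maps $e_\eta$ to $m(\eta)e_{\eta'}$, where $m$ is entire of exponential type and $\eta'-\eta_*=e^{-t}(\eta-\eta_*)$ for some $\eta_*$. By the reproducing formula of the Bargmann space,
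\[
\tr B=\pi^{-n}\int_{\bC^n}m(\eta)e^{(\eta'-\eta)\cdot\bar\eta}=(1-e^{-t})^{-n}m(\eta_*).
\]

The fixed point $\eta_*$ corresponds to the $t$-periodic solution of $\dot\eta+\eta=\xi+q\one_{[0,s]}$. For this solution
\[
m(\eta_*)=-(q\cdot\eta(0))(q\cdot\eta(s))\exp\Big(-\int_0^t|\eta|^2\Big).
\]
Write it as $\eta=\xi+qs/t+\gamma q$, where the scalar function $\gamma$ has mean zero. A direct computation gives
\[
\gamma(s)=\f{1-e^{-s}}{1-e^{-t}}-\f st,\qquad-\gamma(0)=\f{1-e^{-s'}}{1-e^{-t}}-\f{s'}t,
\]
\[
\sigma:=\int_0^t\gamma^2=\f{ss'}t-\f{(1-e^{-s})(1-e^{-s'})}{1-e^{-t}}.
\]
Integrating in $\xi$, we get $\Theta(t)=-c_nt^{-n/2}(1-e^{-t})^{-n}\vJ$ with $c_n>0$, where
\[
\vJ=\int_0^t\Big(\f{\vA(\sigma)}{2t}-\gamma(0)\gamma(s)\vA'(\sigma)\Big)ds,\qquad\vA(\sigma)=\int|q|^2|\hat V(q)|^2e^{-\sigma|q|^2}dq.
\]

{\it Step 2: continuation of $\vJ$.} Put $\vF(w)=\vA(1/w)$. By Plancherel's formula,
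\[
\vF(w)=c_n'w^{n/2}\iint\na V(x)\cdot\na V(x')\,e^{-w|x-x'|^2/4}dx\,dx'=w^{n/2}\int_0^De^{-wu}\varphi(u)\,du.
\]
Here $\varphi\in L^1$ is non-zero and has compact support, and we take for $D>0$ the supremum of this support. Thus $\vF$ is holomorphic for $|\arg w|<\pi$. By the definition of $\vA$, $\vF$ is bounded for $\Re w\ge0$ and $w\vF'(w)$ is bounded for $|\arg w|\le\pi/4$.

The functions $\sigma$ and $\gamma(0)\gamma(s)$ are symmetric in $s,s'$. They are therefore holomorphic functions of $t$ and $y=4ss'/t^2$, for $|y|<5$ and $|t|$ small. Both vanish to second order at $y=0$, and
\[
\sigma=\f{t^3y^2}{192}(1+O(t)),\qquad-\gamma(0)\gamma(s)=\f{3\sigma}t(1+O(t)).
\]
Let $1/w$ be the value of $\sigma$ at $y=1$. Then $w=192\,t^{-3}(1+O(t))$, and $t$ is a holomorphic function of $w^{-1/3}$. In the variable $\mu=\sqrt{w\sigma}=y(1+O(t))$,
\[
\vJ=\int_0^1\big(a\,\vA(\sigma)+b\,\sigma\vA'(\sigma)\big)\f{d\mu}{\sqrt{1-\mu}},\qquad\sigma=\f{\mu^2}w,
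\]
where $a=\f14+O(t)$ and $b=\f32+O(t)$ are holomorphic in $(\mu,t)$ for $|\mu|<3$. The substitution $\mu=(1+p/w)^{-1/2}$ gives
\be\label{J}
\vJ(w)=\f{\sqrt w}2\int_0^\infty\Big(a\,\f{\vF(w+p)}{w+p}-b\,\vF'(w+p)\Big)\sqrt{1+\mu}\;\f{dp}{\sqrt p}.
\ee
This formula continues $\vJ$ holomorphically to large $w$ with $|\arg w|<3\pi/4$, because $|\mu|<2$ there.

{\it Step 3: growth of $\vJ$.} Suppose that the extension of $\Theta$ exists, with $\delta$ small. Then $\vJ(w)=O(|w|^C)$ for large $w$ with $|\arg w|\le\f\pi2+2\delta$.

By the theorems of Paley-Wiener and P\'olya (\cite{lev}), the indicator of the Laplace transform of $\varphi$ in a direction $\phi\in\,]\f\pi2,\pi[$ is $D|\cos\phi|$. So there are points $w_j^*\to\infty$ on the ray $\arg w=\f\pi2+\delta$ with $\log|\vF(w_j^*)|\sim DR_j$, where $R_j=-\Re w_j^*$. On the closed upper half-plane consider
\[
\Psi_j(w)=\log|\vF(w)|-\tfrac D2(\Re w)_--D\dist(w,w_j^*+\bR_+).
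\]
We have $\Psi_j(w_j^*)\sim DR_j/2$. On the other hand $\Psi_j\le C$ for $\Re w\ge0$, and for $\Re w<0$
\[
\Psi_j(w)\le\tfrac D2|\Re w|-D\dist(w,w_j^*+\bR_+)+C\log(2+|w|).
\]
Hence $\Psi_j$ attains its maximum at a point $w_j=w_j^*+o(R_j)$, and $|\vF(w_j)|\ge e^{DR_j/2}$ for large $j$. By maximality, $f_j(p)=\vF(w_j+p)/\vF(w_j)$ satisfies
\[
|f_j(p+p')|\le Ce^{-\f D2\min(p,R_j/2)},\qquad p\ge0,\quad p'\in\bC,\ |p'|\le1.
\]
For $p\ge3|w_j|$ we also have $|f_j(p)|+p|f_j'(p)|\le Ce^{-DR_j/2}$.

A subsequence of $(f_j)$ converges near $\bR_+$ to a holomorphic function $f$. We have $f(0)=1$, and $f,f'$ decay exponentially. Take $w=w_j+p'$ in (\ref{J}), with $p'\ge0$ fixed, and divide by $\sqrt{w_j}\,\vF(w_j)$. The left-hand side tends to zero, and the above bounds allow us to pass to the limit on the right. We obtain
\[
\int_0^\infty f'(p+p')\,\f{dp}{\sqrt p}=0,\qquad p'\ge0.
\]
Integration against $dp'/\sqrt{p'}$ gives $0=\pi\int_0^\infty f'=-\pi$, a contradiction.
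\ef

{\noindent\bf Proof of Theorem \ref{th2}.} For integers $m\ge2$ let $\vE_m$ be the set of $g\in[-m,m]$ such that $P_{gV}$ has no eigenvalue in
\[
\Omega_m=\{z;\ |z|>m,\ |\arg z|>\tfrac\pi3-\tfrac1m\}.
\]
By the stability of discrete eigenvalues, $\vE_m$ is compact. If $g\notin\vE=\bigcup_m\vE_m$, the conclusion of the theorem follows from Lemma \ref{sector} and the invariance of the spectrum under conjugation. It remains to show that each $\vE_m$ has capacity zero. Suppose that $\vE_m$ has positive capacity.

Let $\vG$ be the Green function of the complement of $\vE_m$ with pole at infinity (\cite{ran}). It is positive and harmonic on $\bC\setminus\vE_m$, and $\vG(g)=\log^+|g|+O(1)$. For $z\in\Omega_m$ let $Z(z)$ be the set of $g\in\bC$ such that $z$ is an eigenvalue of $P_{gV}$. It is the zero set of $g\mapsto\det_p(1+gW_{\na V}R_0(z))$, and it does not meet $\vE_m$. As in the theory of analytic multifunctions (\cite{sl}), the function
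\[
\Phi(z)=\min\Big(\log r,\ \inf_{g\in Z(z)}\vG(g)\Big)
\]
is superharmonic on $\Omega_m$. Indeed, it is continuous, and outside a discrete set it is locally the minimum of finitely many harmonic functions.

By Lemma \ref{sector}, $\Phi\ge\f13\log r$ on the disc $|z+r|\le r/2$ for large $r$. We compare $\Phi\ge0$ with the harmonic measure of this disc in $\Omega_m\cap\{r/4<|z|<4r\}$. With $\delta=1/(4m)$, this gives $\Phi(z)\ge c\log r$ for $r/2\le|z|\le2r$ and $|\arg z|\ge\f\pi3-3\delta$. So for large $r$ and these $z$, the set $Z(z)$ does not meet the unit disc.

By Lemma \ref{calD}, $\log\vD(z,gW)$ is then holomorphic for $|g|<1$, vanishes at $g=0$, and has real part at most $r^C$. Its coefficient of $g^2$ is $-\theta_r(z)/2$, where
\[
\theta_r(z)=\tr\big((WR_0(z))^2-(WA)^2\big).
\]
The Borel-Carath\'eodory inequality gives $\theta_r(z)=O(r^C)$ for these $z$.

Let $k=6n$ and put $\Xi(z)=\int_0^\infty t^ke^{tz}\Theta(t)\,dt$ for $\Re z<0$. Then
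\[
\Xi(z)-\p_z^k\theta_r(z)=\int_0^{t_0}\!\!\int_0^{t_0}(s+s')^ke^{(s+s')z}\tr\big(We^{-sP_0}We^{-s'P_0}\big)\,ds\,ds'.
\]
The right-hand side is entire, and is $O(1)$ for $|z|\le2r$. So $\Xi$ extends holomorphically to $\bC\setminus\bR_+$. By Cauchy's inequality it has polynomial growth at infinity in the sector $|\arg z|\ge\f\pi3-2\delta$. In the inversion formula
\[
t^k\Theta(t)=\f1{2\pi i}\int e^{-tz}\,\Xi(z)\,dz
\]
we may therefore integrate along the half-lines $-1+e^{\pm i(\pi/3-2\delta)}\bR_+$. This extends $\Theta$ holomorphically to $|\arg t|<\f\pi6+\delta$, with a bound $O(|t|^{-C})$ near zero. It contradicts Proposition \ref{theta}, and the proof is complete.
\ef

\end{document}
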